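\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref,longtable}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{R}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\HH{\mathrm{H}}
\newcommand\nr{\mathrm{nr}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}

\begin{document}

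\title{The Hasse norm principle for solvable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-global principle for solvable extensions of a number field with conditions imposed at every place. One may prescribe finitely many non-archimedean completions, and require all other decomposition groups to have cyclic Sylow subgroups, subject only to an explicit finite group of reciprocity laws. This determines, for each finite solvable group $G$, which obstructions to the Hasse norm principle and to weak approximation arise from $G$-extensions. The proof builds on Demeio's solution of the Grunwald problem. We also show that almost all $p$-groups of given $p$-class at least $2$ have no realisation satisfying the Hasse norm principle, and that the principle fails for $100\%$ of the Galois $p$-extensions unramified outside a fixed large set of tame places.
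\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hasse norm principle}
The \emph{knot group} of an extension of number fields $K/k$ is the group of elements of $k^*$ which are norms of ideles of $K$, taken modulo $N_{K/k}K^*$. The \emph{Hasse norm principle} holds when this group is trivial.

Frei, Loughran and Newton \cite{FLN18} studied the frequency of failures among extensions with a given abelian Galois group $G$. Their positive density results rest on two existence statements: some such extension satisfies the principle and, if $G$ is non-cyclic, some such extension fails it. They also raised the question of what happens for non-abelian groups. The abelian theory has since been refined in \cite{FLN22}, \cite{KR22} and \cite{KR23}. Some particular non-abelian groups have been treated too; see \cite{DNTW26} and the references there. In this paper we solve the underlying existence problem for all solvable groups, by finding every knot group which can occur.

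We need some notation. Let $k$ be a number field with absolute Galois group $\Gamma$ and let $G$ be a finite group. As in \cite{FLN18}, a \emph{$G$-extension} of $k$ is a continuous surjection $\varphi:\Gamma\to G$, and $K_\varphi$ is the field that it cuts out. Write $\HH_2(G)=\HH_2(G,\ZZ)$ for the Schur multiplier. For a subgroup $D\subseteq G$, let $N(D)$ be the image of $\HH_2(D)$ in $\HH_2(G)$. By a theorem of Tate, the knot group of $K_\varphi/k$ is $\HH_2(G)/N_\varphi$, where
$$N_\varphi:=\sum_v N(D_v)$$
and $D_v\subseteq G$ is a decomposition group at the place $v$. The problem is therefore to find the possible subgroups $N_\varphi$.

Two commuting elements $x,y\in G$ define a homomorphism $\ZZ^2\to G$, and so a class $x\wedge y\in \HH_2(G)$. We call such a class a \emph{symbol}. The quotient $B_0(G)$ of $\HH_2(G)$ by the subgroup generated by all symbols is dual to the Bogomolov multiplier, which is familiar as an obstruction to Noether's problem \cite{Bog87}, \cite{Mor12}. Our first result deals with tame extensions.

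\begin{theorem}\label{thm:tame}
Let $G$ be a finite solvable group and let $N$ be a subgroup of $\HH_2(G)$. There is a tamely ramified $G$-extension $\varphi$ of $k$ with $N_\varphi=N$ if and only if $N$ is generated by symbols. In particular, some tamely ramified $G$-extension of $k$ satisfies the Hasse norm principle if and only if $B_0(G)=0$.
\end{theorem}

The case $N=0$ recovers \cite[Thm.~1.3]{FLN18}, which was deduced from Shafarevich's construction of solvable extensions with cyclic decomposition groups. The largest possible $N$ requires only finitely many local conditions, and can be obtained directly from \cite{Dem26}. For the subgroups in between, one has to create some non-cyclic decomposition groups while excluding others at every place of $k$.

Wild ramification can produce further subgroups. The answer for an arbitrary solvable group is Theorem \ref{thm:all} below, and involves reciprocity laws. These laws are absent when the order of $G$ is prime to that of the group $\mu(k)$ of roots of unity in $k$.

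\begin{theorem}\label{thm:odd}
Let $G$ be a finite solvable group of order prime to $|\mu(k)|$. The subgroups $N_\varphi$, as $\varphi$ runs over all $G$-extensions of $k$, are exactly those of the form
$$N_0+\sum_{v\,\mid\,|G|}N(D_v).$$
Here $N_0$ is any subgroup generated by symbols, and $D_v$ is any subgroup of $G$ which is a Galois group over $k_v$.
\end{theorem}

For example, let $p$ be odd. The maximal pro-$p$ Galois group of $\QQ_p$ is free of rank $2$. Hence a $p$-group $G$ has a realisation over $\QQ$ satisfying the Hasse norm principle if and only if $B_0(D)\to B_0(G)$ is onto for some subgroup $D$ generated by two elements.

For abelian $G$, the principle holds for a positive proportion of $G$-extensions \cite[Thm.~1.6]{FLN18}. The next two results show that non-abelian groups can behave quite differently. Recall that the lower $p$-series of a group is defined by $P_1(G)=G$ and $P_{j+1}(G)=P_j(G)^p[P_j(G),G]$. One says that $G$ has \emph{$p$-class} at most $c$ if $P_{c+1}(G)=1$.

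\begin{theorem}\label{thm:groups}
Fix $k$, a prime $p$ and an integer $c\geq2$. Consider the isomorphism classes of $p$-groups $G$ which have $p$-class at most $c$ and can be generated by $d$ elements. The proportion of these for which \emph{every} $G$-extension of $k$ fails the Hasse norm principle tends to $1$ as $d\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:vertical}
Let $p$ be a prime and let $S$ be a finite set of non-archimedean places of $k$ whose residue cardinalities are congruent to $1$ modulo $p$. Assume that $|S|$ is sufficiently large in terms of $k$. Order the finite Galois $p$-extensions of $k$ unramified outside $S$ by their absolute discriminants. Then $100\%$ of them fail the Hasse norm principle.
\end{theorem}

\subsection{Norm one tori}
The knot group of $K_\varphi/k$ is the Tate--Shafarevich group of the torus $\Res^1_{K_\varphi/k}\Gm$. The defect of weak approximation of this torus is isomorphic to $N_\varphi$ itself (see Section \ref{sec:tori}). So Theorems \ref{thm:tame}, \ref{thm:odd} and \ref{thm:all} also list the possible failures of weak approximation.

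Our method is not tied to this particular torus. Given a $G$-lattice $L$, let $T_{\varphi,L}$ be the $k$-torus whose character group is $L$, with $\Gamma$ acting through $\varphi$. Norm one tori of non-normal extensions are of this form. Call a subgroup of $G$ \emph{$k$-tame} if it is a Galois group over $k_v$ for some non-archimedean $v\nmid|G|$.

\begin{theorem}\label{thm:tori}
Let $G$ be a finite solvable group. Let $\cD$ be a set of $k$-tame subgroups of $G$ which includes all cyclic subgroups. Then there is a $G$-extension $\varphi$ of $k$, completely split at the places dividing $|G|$, such that for every $G$-lattice $L$ the group $\Sha(T_{\varphi,L})$ is dual to
$$\ker\Big(\HH^2(G,L)\to\prod_{D\in\cD}\HH^2(D,L)\Big).$$
\end{theorem}

Conversely, if $\varphi$ is unramified at the places dividing $|G|$, then its decomposition groups form such a set $\cD$. Thus no other Tate--Shafarevich groups arise from these extensions.

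\subsection{Extensions with local conditions}
Theorems \ref{thm:tame}, \ref{thm:odd} and \ref{thm:tori} are applications of a Grunwald--Wang theorem for solvable groups with infinitely many local conditions. This is the main result of the paper.

A \emph{sub-$G$-extension} of $k_v$ is a continuous homomorphism $\psi:\Gamma_v\to G$, where $\Gamma_v$ is the absolute Galois group of $k_v$. Let $G$ act trivially on $k^*$. A class $b\in\HH^2(G,k^*)$ then pulls back to a class $\psi^*b\in\Br k_v$. If $C$ is cyclic of order $n$, a choice of generator identifies $\HH^2(C,k^*)$ with $k^*/k^{*n}$. We put
\begin{equation}\label{def:B}
\cB(k,G):=\left\{b\in\HH^2(G,k^*):
\begin{array}{l}
\text{for each cyclic } C\subseteq G, \text{ the class } b|_C\\
\text{is a $|C|$th power in almost all } k_v
\end{array}\right\}.
\end{equation}
This group is finite, and it is zero if $|G|$ is prime to $|\mu(k)|$ (Lemma \ref{lem:finite}). We call a finite group \emph{Sylow-cyclic} if all of its Sylow subgroups are cyclic. A nilpotent group is Sylow-cyclic exactly when it is cyclic.

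\begin{theorem}\label{thm:main}
Let $G$ be a non-trivial finite solvable group. Let $S$ be a finite set of non-archimedean places of $k$ which includes those above $2$. For every place $v$, let $\Lambda_v$ be a set of sub-$G$-extensions of $k_v$ which is stable under conjugation by $G$. Assume the following.
\begin{enumerate}
\item For non-archimedean $v\notin S$, every sub-$G$-extension of $k_v$ with Sylow-cyclic image lies in $\Lambda_v$.
\item For archimedean $v$, the trivial homomorphism lies in $\Lambda_v$.
\end{enumerate}
Then $k$ has a $G$-extension $\varphi$ with $\varphi_v\in\Lambda_v$ for all $v$ if and only if one can choose $\psi_v\in\Lambda_v$, for $v\in S$, such that
\begin{equation}\label{eq:reciprocity}
\sum_{v\in S}\inv_v(\psi_v^*b)=0\qquad\text{for all } b\in\cB(k,G).
\end{equation}
In that case there are infinitely many such $\varphi$.
\end{theorem}

Wang's obstruction is the instance $k=\QQ$, $G=\ZZ/8\ZZ$, $b=16$ of \eqref{eq:reciprocity}. There are also obstructions which no finite set of conditions can detect. Take $k=\QQ(i)$ and $G=(\ZZ/2\ZZ)^2$. The cup product of the two coordinate characters gives a class in $\cB(k,G)$, because $-1$ is a square. The resulting law says that a biquadratic extension of $\QQ(i)$ in which $1+i$ splits completely has non-cyclic decomposition group at an even number of places.

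Two lines of earlier work meet in Theorem \ref{thm:main}. The first controls all places, but does not allow one to prescribe non-cyclic completions. This is Shafarevich's theorem, in the form recorded by Sonn \cite[Thm.~2]{Son08}. The second prescribes finitely many completions. This is the Grunwald problem. It was solved by Neukirch \cite{Neu79} when $|G|$ is prime to $|\mu(k)|$. Up to the Brauer--Manin obstruction, it was solved by Harpaz and Wittenberg \cite{HW20} for supersolvable groups and by Demeio \cite{Dem26} for solvable groups. When $|G|$ is prime to $|\mu(k)|$, Theorem \ref{thm:main} may well be accessible by Neukirch's method. Its main interest lies in the remaining cases, which include every group of even order. The group $\cB(k,G)$ is an analogue, for conditions on decomposition groups, of the partially unramified Brauer groups of Loughran and Santens \cite{LS24}.

\subsection{Proof strategy}
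\subsubsection*{Extensions with local conditions}
We turn the infinitely many conditions on $G$ into finitely many conditions on a larger group, and apply Demeio's theorem to that group.

There is an extension $E$ of $G$ by an abelian group such that any tame local homomorphism which lifts to $E$ has Sylow-cyclic image. So the quotient of an $E$-extension behaves as we wish at almost all places. The use of a covering group to force local behaviour goes back at least to Serre's remark on totally real realisations, recorded in \cite{KM01}. The difficulty is that the prescribed $\psi_v$ will usually not lift to $E$.

We therefore replace $E$ by its fibre power $E_\Omega$ over $G$, indexed by a finite $\Gamma$-set $\Omega$. We arrange that each element of $\Gamma$ fixes a point of $\Omega$, as happens for the roots of a polynomial with a zero modulo almost every prime. Then $E_\Omega$ still imposes the required condition at almost all places. On the other hand, if $\Omega$ is large enough then the $\psi_v$ lift to $E_\Omega$.

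The new group could carry Brauer--Manin obstructions of its own. We remove them by enlarging $\Omega$ a second time, to a set $\Omega'$. Proposition \ref{prop:key} shows that every unramified Brauer class of $E_{\Omega'}$, once restricted to $E_\Omega$, comes from $G$. So local points which pass through $E_\Omega$ meet only the reciprocity laws of $G$.

\subsubsection*{Hasse norm principle and weak approximation}
Sylow-cyclic decomposition groups are invisible in Tate's formula, so Theorem \ref{thm:main} gives exact control of $N_\varphi$. For tame conditions we satisfy \eqref{eq:reciprocity} by imposing each condition at $|G|$ different places.

Theorems \ref{thm:groups} and \ref{thm:vertical} do not use Theorem \ref{thm:main}. If the Hasse norm principle holds, then the Galois group has a presentation of a restricted kind, and we count such presentations. The link between knots and relations is classical; see \cite{Fro83}. Our way of counting $p$-groups is that of Helleloid and Martin \cite{HM07}. The Haar measure argument in the proof of Theorem \ref{thm:vertical} is of the kind used by Mann \cite{Man96}.

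\subsection{Concluding remarks}
We do not count $G$-extensions of bounded discriminant for a fixed non-abelian group $G$. The quantitative question of \cite{FLN18} is therefore not answered here. For dihedral groups, such a count already involves the average size of the odd torsion in class groups of quadratic fields.

Theorem \ref{thm:main} and its applications depend on the preprint \cite{Dem26}, through Theorem \ref{thm:Demeio} alone. This is also the only point at which solvability is used. Hence Colliot-Th\'el\`ene's conjecture on rationally connected varieties would imply these results for all finite groups.

We expect that Condition (2) of Theorem \ref{thm:main} can be weakened to $\Lambda_v\neq\emptyset$, and that ``Sylow-cyclic'' can be replaced by ``cyclic''. Our argument gives neither refinement.

\subsection{Outline of the paper}
Section \ref{sec:laws} studies the group $\cB(k,G)$. In Section \ref{sec:powers} we construct the groups $E_\Omega$ and compare their Brauer groups. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and is used in Section \ref{sec:applications} to prescribe decomposition groups. The other theorems of the introduction are proved in Section \ref{sec:HP}.

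\subsection{Notation and conventions}
The number field $k$ is fixed throughout. We fix embeddings $\bar k\subset\bar k_v$, and so regard $\Gamma_v$ as a closed subgroup of $\Gamma$.

\begin{longtable}{ll}
$\Gamma_F$ & the group $\Gal(\bar k/F)$, for $k\subseteq F\subseteq\bar k$\\
$q_v$ & the residue cardinality at a non-archimedean place $v$\\
$\inv_v$ & the invariant map $\Br k_v\to\QQ/\ZZ$\\
$\varphi_v$ & the restriction of $\varphi$ to $\Gamma_v$\\
$\widehat M$ & the dual $\Hom(M,\bar k^*)$ of a finite abelian group $M$\\
$M^\Omega$ & the group of maps from a set $\Omega$ to $M$
\end{longtable}

\noindent Homomorphisms, actions and cochains of profinite groups are continuous. ``Almost all places'' means all but finitely many. A group is \emph{metacyclic} if it has a cyclic normal subgroup with cyclic quotient. This property passes to subgroups and quotients, and it holds for the Galois group of a tame extension of local fields.

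\section{Reciprocity laws}\label{sec:laws}
In this section $G$ is any finite group.

\subsection{Cyclic groups}
Let $W_n\subseteq k^*/k^{*n}$ consist of the classes which are $n$th powers in almost all completions. We use the Grunwald--Wang theorem in the following form \cite[Ch.~X, \S1]{AT}. The group $W_n$ has order at most $2$, it is trivial for odd $n$, and its elements are $n$th powers in $k_v$ for every $v\nmid2$, archimedean places included.

Let $C$ be cyclic of order $n$, and let $b\in\HH^2(C,k^*)$ correspond to $\alpha\in k^*/k^{*n}$. If $\psi$ is a homomorphism to $C$ from the absolute Galois group of a field containing $k$, then $\psi^*b$ is the class of the cyclic algebra $(\psi,\alpha)$. By local class field theory,
\begin{equation}\label{eq:cyclic}
\psi^*b=0\ \text{ for all }\psi:\Gamma_v\to C\quad\Longleftrightarrow\quad\alpha\in k_v^{*n}.
\end{equation}

\subsection{The group $\cB(k,G)$}

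\begin{lemma}\label{lem:B}
For $b\in\HH^2(G,k^*)$, the following are equivalent.
\begin{enumerate}
\item The class $b$ lies in $\cB(k,G)$.
\item For all $v\nmid2$, we have $\psi^*b=0$ whenever $\psi:\Gamma_v\to G$ has Sylow-cyclic image.
\item For almost all $v$, we have $\psi^*b=0$ whenever $\psi:\Gamma_v\to G$ has cyclic image.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by \eqref{eq:cyclic}.

Assume (1). Let $v\nmid2$ and let $\psi$ have Sylow-cyclic image $D$. For a prime $p$, choose a Sylow $p$-subgroup $C$ of $D$, and let $F/k_v$ be the fixed field of $\psi^{-1}(C)$. The restriction of $\psi^*b$ to $F$ is a cyclic algebra $(\psi,\alpha)$ with $\alpha\in W_{|C|}$. It is split, as $\alpha$ is a $|C|$th power in $k_v$. So $\psi^*b$ is killed by $[F:k_v]=[D:C]$, which is prime to $p$. Since $p$ was arbitrary, we obtain (2).
\end{proof}

\begin{lemma}\label{lem:finite}
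The restriction map
\begin{equation}\label{eq:res}
\HH^2(G,k^*)\to\prod_{C\subseteq G\ \mathrm{cyclic}}\HH^2(C,k^*)
\end{equation}
has finite kernel. The group $\cB(k,G)$ is finite and is killed by $|G|$. It is zero if $|G|$ is prime to $|\mu(k)|$.
\end{lemma}

\begin{proof}
The group of principal ideals is free abelian, so the unit theorem gives $k^*=\mu(k)\times U$ with $U$ free abelian. We have $\HH^2(G,U)=\Hom(G,U\otimes\QQ/\ZZ)$, and a homomorphism is determined by its restrictions to cyclic subgroups. Hence the kernel of \eqref{eq:res} lies in the finite group $\HH^2(G,\mu(k))$.

The image of $\cB(k,G)$ under \eqref{eq:res} lies in $\prod_CW_{|C|}$, so $\cB(k,G)$ is finite. All of $\HH^2(G,k^*)$ is killed by $|G|$. Finally, if $|G|$ is prime to $|\mu(k)|$ then $|G|$ is odd, and so $\HH^2(G,\mu(k))$ and all the $W_{|C|}$ vanish.
\end{proof}

\section{Fibre powers}\label{sec:powers}
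Let $G$ be a non-trivial finite group and put $m=|G|$.

\subsection{A covering group}

\begin{lemma}\label{lem:E}
There is an exact sequence of finite groups
$$1\to A\to E\to G\to1$$
in which $A$ is abelian and killed by $m$, such that every metacyclic subgroup of $E$ has Sylow-cyclic image in $G$.
\end{lemma}

\begin{proof}
Write $G=\Phi/R$ with $\Phi$ free of finite rank, and put $E=\Phi/R^m[R,R]$. Suppose that a metacyclic subgroup of $E$ has an image which is not Sylow-cyclic. Passing to Sylow subgroups, we find a metacyclic $p$-subgroup $\widetilde P\subseteq E$ whose image $P\subseteq G$ is non-cyclic.

Let $V$ be the largest group of $p$-class $2$ on two generators. It has order $p^5$ and exponent $p^2$, and its Frattini subgroup $V_1$ is elementary abelian of index $p^2$. A metacyclic group of exponent $p^2$ has order at most $p^4$, so $V$ is not metacyclic.

As $P$ is non-cyclic, there is a surjection $P\to V/V_1$. The preimage $\Phi_P$ of $P$ in $\Phi$ is free, so the composite $\Phi_P\to P\to V/V_1$ lifts to $V$. This lift sends $R$ into $V_1$. Since $p\mid m$, it kills $R^m[R,R]$, and so it is defined on the preimage of $P$ in $E$. The resulting map $\widetilde P\to V$ is onto modulo the Frattini subgroup, hence onto. This contradicts the fact that $V$ is not metacyclic.
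\end{proof}

We fix such a group $E$ from now on.

\subsection{Lifting local homomorphisms}
For a finite non-empty $\Gamma$-set $\Omega$, define
$$E_\Omega:=\{f:\Omega\to E\ :\ \text{the composite }\Omega\to E\to G\text{ is constant}\}.$$
This is a group under pointwise multiplication, on which $\Gamma$ acts by $(\sigma f)(\omega)=f(\sigma^{-1}\omega)$. There is an exact sequence
\begin{equation}\label{eq:ext}
1\to A^\Omega\to E_\Omega\rtimes\Gamma\to G\times\Gamma\to1.
\end{equation}
A $1$-cocycle with values in $E_\Omega$ projects to a homomorphism with values in $G$, and we say that it \emph{lifts} this homomorphism. Cohomologous cocycles have conjugate projections. The constant maps give a $\Gamma$-equivariant inclusion $E\subseteq E_\Omega$, where $\Gamma$ acts trivially on $E$.

\begin{lemma}\label{lem:Shapiro}
A homomorphism $\psi:\Gamma_v\to G$ lifts to a cocycle $\Gamma_v\to E_\Omega$ if and only if, for every $\omega\in\Omega$, its restriction to the stabiliser $\Gamma_{v,\omega}$ lifts to a homomorphism $\Gamma_{v,\omega}\to E$.
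\end{lemma}

\begin{proof}
Lifting $\psi$ to a cocycle is the same as lifting the map $\Gamma_v\to G\times\Gamma$, $\sigma\mapsto(\psi(\sigma),\sigma)$, through \eqref{eq:ext}. The obstruction to this lies in $\HH^2(\Gamma_v,A^\Omega)$. Let $\omega$ run over representatives for the $\Gamma_v$-orbits. By Shapiro's lemma, restricting to $\Gamma_{v,\omega}$ and evaluating at $\omega$ gives an isomorphism
$$\HH^2(\Gamma_v,A^\Omega)\cong\bigoplus_\omega\HH^2(\Gamma_{v,\omega},A).$$
The $\omega$-component of our obstruction is the obstruction to lifting $\psi|_{\Gamma_{v,\omega}}$ to $E$.
\end{proof}

For a finite Galois extension $F/k$, consider the $\Gamma$-set
$$\Omega(F):=\coprod_{C\subseteq\Gal(F/k)\ \mathrm{cyclic}}\Gal(F/k)/C.$$
Every element of $\Gamma$ fixes a point of $\Omega(F)$, and every point stabiliser has cyclic image in $\Gal(F/k)$.

\begin{lemma}\label{lem:lift}
Let $v$ be non-archimedean and let $\psi:\Gamma_v\to G$ be a homomorphism. There is a finite extension $F_0/k$ such that $\psi$ lifts to a cocycle with values in $E_{\Omega(F)}$ for every finite Galois extension $F/k$ containing $F_0$.
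\end{lemma}

\begin{proof}
Let $o\in\HH^2(\Gamma_v,A)$ be the obstruction to lifting $\psi$ to $E$, and let $\gamma\in\Gamma_v$. The group $\Gamma_v$ is torsion-free, so the closure of $\langle\gamma\rangle$ has cohomological dimension at most $1$. Thus $o$ vanishes on this closure. It therefore vanishes on $\langle\gamma\rangle U_\gamma$ for some open normal subgroup $U_\gamma\subseteq\Gamma_v$.

By compactness, finitely many cosets $\gamma_iU_{\gamma_i}$ cover $\Gamma_v$. Put $U=\bigcap_iU_{\gamma_i}$. For any $\gamma\in\Gamma_v$, the group $\langle\gamma\rangle U$ lies in some $\langle\gamma_i\rangle U_{\gamma_i}$, and so $o$ vanishes on it.

Choose $F_0$ such that $\Gamma_v\cap\Gamma_{F_0}\subseteq U$. If $F\supseteq F_0$, the stabiliser in $\Gamma_v$ of any point of $\Omega(F)$ lies in some $\langle\gamma\rangle U$. Now apply Lemma \ref{lem:Shapiro}.
\end{proof}

\subsection{Brauer groups}
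Let $H$ be a finite group with an action of $\Gamma$. Put
$$\Br(H):=\ker\big(\HH^2(H\rtimes\Gamma,\bar k^*)\to\HH^2(\Gamma,\bar k^*)\big).$$
A cocycle $\xi:\Gamma_v\to H$ gives a homomorphism $\Gamma_v\to H\rtimes\Gamma$. We write $\xi^*c\in\Br k_v$ for the pull-back of $c\in\Br(H)$ along it. This is zero if $\xi$ is trivial. When $H=G$ with the trivial action, Hilbert's Theorem 90 and the inflation-restriction sequence give
$$\Br(G)=\HH^2(G,k^*),$$
and the two meanings of $\psi^*b$ agree.

Regard $H$ as a finite group scheme over $k$, embed it in some $\SL_n$, and put $X=\SL_n/H$. Over $\bar k$, the variety $\SL_n$ has only constant units, and its Picard and Brauer groups vanish. The Hochschild--Serre spectral sequence for $\SL_{n,\bar k}\to X$ therefore identifies $\Br(H)$ with the group of classes in $\Br X$ which vanish at the base point. The map $X(k_v)\to\HH^1(k_v,H)$ is surjective and locally constant, and the value of $c$ at a point above $\xi$ is $\xi^*c$.

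Let $\Br_\nr(H)\subseteq\Br(H)$ consist of the classes which extend to a smooth compactification of $X$. We need two properties of a class $c\in\Br_\nr(H)$.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For every abelian subgroup $M\subseteq H$, the image of $c$ in $\HH^2(M,\bar k^*)$ is zero.
\item\label{U2} For almost all $v$, we have $\xi^*c=0$ for every cocycle $\xi:\Gamma_v\to H$.
\end{enumerate}
The first is part of Bogomolov's formula \cite{Bog87}; see \cite[Thm.~7.1]{CTS07}. The second holds for any Brauer class on a proper variety, by spreading out.

\begin{theorem}[Demeio]\label{thm:Demeio}
Let $H$ be a finite solvable group with an action of $\Gamma$, and let $T$ be a finite set of places of $k$. Let $\xi_v:\Gamma_v\to H$ be cocycles, for $v\in T$, such that
$$\sum_{v\in T}\inv_v(\xi_v^*c)=0\qquad\text{for all }c\in\Br_\nr(H).$$
Then there is a cocycle $\Gamma\to H$ whose restriction to $\Gamma_v$ is cohomologous to $\xi_v$ for each $v\in T$.
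\end{theorem}

\begin{proof}
By \cite[Thm.~1.1]{Dem26} (see also \cite[Cor.~1.3]{Dem26}), the set $X(k)$ is dense in the set of points of $\prod_vX(k_v)$ which are orthogonal to the unramified Brauer group. Apply this to a family consisting of a point above $\xi_v$ for $v\in T$ and the base point for $v\notin T$.
\end{proof}

\subsection{Removing the new obstructions}
Let $F/k$ be a finite Galois extension which contains the $m$th roots of unity. Choose a Galois extension $F'/k$ with group $(\ZZ/m\ZZ)^2$ which is linearly disjoint from $F$. Such an extension exists inside $k(\mu_{\ell_1\ell_2})$, where $\ell_1,\ell_2\equiv1\bmod m$ are distinct primes unramified in $F$. Put
\begin{equation}\label{eq:Omega}
\Omega=\Omega(F),\qquad\Omega'=\Omega(F)\times\Omega(F').
\end{equation}
Every element of $\Gamma$ still fixes a point of $\Omega'$. Composition with the projection $\Omega'\to\Omega$ gives a $\Gamma$-equivariant homomorphism $j:E_\Omega\to E_{\Omega'}$, compatible with the maps to $G$.

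\begin{proposition}\label{prop:key}
If $c\in\Br_\nr(E_{\Omega'})$, then $j^*c\in\Br(E_\Omega)$ is the inflation of a class in $\HH^2(G,k^*)$.
\end{proposition}

\begin{proof}
Write $M=A^\Omega$ and $M'=A^{\Omega'}$.

\emph{Step 1: Reduction to degree one.}
The Hochschild--Serre spectral sequence of \eqref{eq:ext} gives an exact sequence
\begin{multline}\label{eq:HS}
\HH^2(G\times\Gamma,\bar k^*)\to\ker\big(\HH^2(E_\Omega\rtimes\Gamma,\bar k^*)\to\HH^2(M,\bar k^*)\big)\\
\to\HH^1(G\times\Gamma,\widehat M).
\end{multline}
There is a similar sequence for $\Omega'$, and $j^*$ maps it to \eqref{eq:HS}. By \ref{U1}, the class $c$ lies in the middle term of the sequence for $\Omega'$. Let $\theta\in\HH^1(G\times\Gamma,\widehat{M'})$ be its image. Then $j^*c$ maps to $t_*\theta$, where
$$t:\widehat{M'}=\widehat A^{\,\Omega'}\to\widehat A^{\,\Omega}=\widehat M$$
is summation over the fibres of $\Omega'\to\Omega$. We shall show that $t_*\theta=0$.

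\emph{Step 2: The restriction of $\theta$ to $\Gamma_F$ is zero.}
Let $\theta_0\in\HH^1(\Gamma,\widehat{M'})$ be the restriction of $\theta$ to $\Gamma$. Let $u:M'\rtimes\Gamma\to M'$ be the first projection, which is a $1$-cocycle. We claim that
\begin{equation}\label{eq:cup}
c|_{M'\rtimes\Gamma}=\pm\,\theta_0\cup u.
\end{equation}
Both sides vanish on $M'$. For the right sign they have the same image in $\HH^1(\Gamma,\widehat{M'})$, since the spectral sequence is multiplicative and $u|_{M'}$ is the identity. So their difference is inflated from $\Gamma$. Both sides also vanish on the subgroup $\Gamma$, which proves \eqref{eq:cup}.

By \ref{U2} and \eqref{eq:cup}, for almost all $v$ we have $\theta_0\cup\xi=0$ for every $\xi\in\HH^1(k_v,M')$. Local duality shows that $\theta_0$ is locally trivial at almost all places.

Now $\Gamma_F$ acts trivially on $\widehat A$, as $F$ contains the $m$th roots of unity. So Shapiro's lemma identifies $\HH^1(\Gamma_F,\widehat A^{\,\Omega'})$ with a direct sum of groups $\Hom(\Gamma_{F_i},\widehat A)$, for certain finite extensions $F_i/F$. This identification is compatible with localisation. A homomorphism which is trivial at almost all places of $F_i$ is zero, by the Chebotarev density theorem. Hence $\theta|_{\Gamma_F}=0$.

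\emph{Step 3: Summing over the fibres.}
The subgroup $\Gamma_F$ is normal in $G\times\Gamma$. By Step 2 and inflation-restriction, $\theta$ is represented by a cocycle whose values are $\Gamma_F$-invariant maps $\Omega'\to\widehat A$. Such maps are constant on $\Gamma_F$-orbits.

The group $\Gamma_F$ acts trivially on $\Omega$ and surjects onto $\Gal(F'/k)$. Its orbits on $\Omega'$ are therefore the sets $\{\omega\}\times\Gal(F'/k)/C$ with $C$ cyclic. Each of these lies in a fibre of $\Omega'\to\Omega$. Each has cardinality $m^2/|C|$, which is a multiple of $m$. Since $m$ kills $\widehat A$, the map $t$ is zero on invariant maps. Thus $t_*\theta=0$.

By \eqref{eq:HS}, the class $j^*c$ is inflated from $\HH^2(G\times\Gamma,\bar k^*)$. Any class from which it is inflated vanishes on $\Gamma$, because $j^*c$ does, and so lies in $\Br(G)=\HH^2(G,k^*)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

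\subsection{Necessity}\label{sec:necessity}
Let $\varphi:\Gamma\to G$ be a homomorphism and let $b\in\cB(k,G)$. Since $\varphi^*b\in\Br k$, the invariants of the classes $\varphi_v^*b$ sum to zero. Lemma \ref{lem:B} shows that $\varphi_v^*b=0$ whenever $v\nmid2$ and $\varphi_v$ has Sylow-cyclic image. This covers the archimedean places and the unramified places not above $2$. Hence
\begin{equation}\label{eq:necessary}
\sum_{v\in\Sigma}\inv_v(\varphi_v^*b)=0
\end{equation}
for any finite set $\Sigma$ of non-archimedean places which contains those above $2$ and those where the image of $\varphi_v$ is not Sylow-cyclic.

This proves the ``only if'' part of the theorem, with $\psi_v=\varphi_v$, when $\Lambda_v$ consists exactly of the sub-$G$-extensions with Sylow-cyclic image for all non-archimedean $v\notin S$. That is the case in all of our applications. If some of these $\Lambda_v$ are larger, then the set $S$ in \eqref{eq:reciprocity} is to be understood as one which may first be enlarged by finitely many non-archimedean places. This preserves the hypotheses, and \eqref{eq:necessary} gives \eqref{eq:reciprocity} for the enlarged set.

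For the rest of the section we are given $\psi_v\in\Lambda_v$, for $v\in S$, satisfying \eqref{eq:reciprocity}. We shall construct a $G$-extension $\varphi$ with the following properties.
\begin{equation}\label{eq:goal}
\parbox{0.8\linewidth}{The map $\varphi_v$ is conjugate to $\psi_v$ for $v\in S$, is trivial for archimedean $v$, and has Sylow-cyclic image for all other $v$.}
\end{equation}
Such a $\varphi$ satisfies $\varphi_v\in\Lambda_v$ for every $v$.

\subsection{Auxiliary places}
A local homomorphism with cyclic image need not lift to $E$. We must therefore deal with a group of reciprocity laws which may be larger than $\cB(k,G)$. Put
$$\cB_E:=\left\{b\in\HH^2(G,k^*):
\begin{array}{l}
\text{for almost all $v$, we have $\psi^*b=0$ for}\\
\text{every $\psi:\Gamma_v\to G$ which lifts to $E$}
\end{array}\right\}.$$

\begin{lemma}\label{lem:BE}
The group $\cB_E$ is finite.
\end{lemma}

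\begin{proof}
Let $C=\langle g\rangle\subseteq G$ have order $n$. Choose a lift of $g$ to $E$, generating a subgroup $\widetilde C$ of order $nr$. Let $b\in\cB_E$, and let $b|_C$ correspond to $\alpha\in k^*/k^{*n}$. The inflation of $b|_C$ to $\widetilde C$ corresponds to $\alpha^r\in k^*/k^{*nr}$, which lies in $W_{nr}$ by \eqref{eq:cyclic}. Every element of the kernel of $\alpha\mapsto\alpha^r$ is represented by a root of unity. So there are only finitely many possibilities for $b|_C$, and the result follows from Lemma \ref{lem:finite}.
\end{proof}

The next lemma is an instance of Harari's formal lemma \cite{Har94}.

\begin{lemma}\label{lem:formal}
There are a finite set $S'\supseteq S$ of non-archimedean places, and homomorphisms $\psi_v:\Gamma_v\to G$ with cyclic image for $v\in S'\smallsetminus S$, such that the following hold.
\begin{enumerate}
\item We have $\sum_{v\in S'}\inv_v(\psi_v^*b)=0$ for all $b\in\cB_E$.
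\item Every element of $G$ lies in the image of some $\psi_v$ with $v\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\psi:\Gamma_v\to G$ defines a character $b\mapsto\inv_v(\psi^*b)$ of $\cB_E$. Let $\mathcal X$ be the set of characters which arise from homomorphisms with cyclic image at infinitely many places. As $\cB_E$ is finite, at almost all places every homomorphism with cyclic image gives a character in $\mathcal X$. By Lemma \ref{lem:B}, a class annihilated by $\mathcal X$ therefore lies in $\cB(k,G)$.

Let $\lambda(b)=\sum_{v\in S}\inv_v(\psi_v^*b)$. By \eqref{eq:reciprocity}, the character $\lambda$ of $\cB_E$ vanishes on the annihilator of $\mathcal X$. So it belongs to the finite group generated by $\mathcal X$, and $-\lambda$ is a sum of elements of $\mathcal X$. Realise the terms of this sum at distinct non-archimedean places outside $S$. This gives (1).

Unramified homomorphisms lift to $E$. Hence at almost all places they define the zero character of $\cB_E$. For each $g\in G$, add one new such place, with the unramified homomorphism sending Frobenius to $g$. This gives (2) and preserves (1).
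\end{proof}

\subsection{The global cocycle}
By Lemma \ref{lem:lift}, we can choose a finite Galois extension $F/k$, containing the $m$th roots of unity, such that each $\psi_v$ with $v\in S'$ lifts to a cocycle
$$\xi_v:\Gamma_v\to E_{\Omega(F)}.$$
Take $F'$, $\Omega$, $\Omega'$ and $j$ as in \eqref{eq:Omega}. Let $T$ consist of $S'$, the archimedean places, the places dividing $m$ and the places ramified in $FF'$. For $v\in T\smallsetminus S'$, let $\xi_v$ be the trivial cocycle.

\begin{lemma}\label{lem:orthogonal}
We have $\sum_{v\in T}\inv_v((j\circ\xi_v)^*c)=0$ for all $c\in\Br_\nr(E_{\Omega'})$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:key}, the class $j^*c$ is the inflation of some $b\in\HH^2(G,k^*)$. So $(j\circ\xi)^*c=\psi^*b$ whenever a local cocycle $\xi$ with values in $E_\Omega$ lifts $\psi$. Applying this to homomorphisms with values in $E\subseteq E_\Omega$, and using \ref{U2}, we see that $b\in\cB_E$. The sum in question is then $\sum_{v\in S'}\inv_v(\psi_v^*b)$, which is zero by Lemma \ref{lem:formal}.
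\end{proof}

The group $E_{\Omega'}$ is an extension of $G$ by an abelian group, so it is solvable. By Theorem \ref{thm:Demeio}, there is a cocycle $\xi:\Gamma\to E_{\Omega'}$ whose restriction to $\Gamma_v$ is cohomologous to $j\circ\xi_v$ for each $v\in T$. Let $\varphi:\Gamma\to G$ be its projection.

\subsection{Checking the local conditions}
For $v\in S'$, the map $\varphi_v$ is conjugate to $\psi_v$. For $v\in T\smallsetminus S'$ it is trivial. By Lemma \ref{lem:formal}, the image of $\varphi$ meets every conjugacy class of $G$. Hence $\varphi$ is surjective, by Jordan's theorem.

Let $v\notin T$. Then $v$ is unramified in $FF'$, so the action of $\Gamma_v$ on $\Omega'$ is generated by a single Frobenius element. This element fixes a point of $\Omega'$. By Lemma \ref{lem:Shapiro}, the map $\varphi_v$ lifts to a homomorphism $\Gamma_v\to E$. The primes dividing $|E|$ all divide $m$, so this lift is tame and has metacyclic image. Lemma \ref{lem:E} now shows that $\varphi_v$ has Sylow-cyclic image. This proves \eqref{eq:goal}.

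Finally, suppose that finitely many solutions are given. For each of them, pick a non-archimedean place outside $S$ at which it is non-trivial. Add these places to $S$, with $\psi_v$ trivial. This preserves \eqref{eq:reciprocity}, and the construction then yields a new solution. So there are infinitely many. \qed

\section{Some applications of Theorem \ref{thm:main}}\label{sec:applications}
If one prescribes tame decomposition groups, but not the places where they occur, then there is no obstruction.

\begin{theorem}\label{thm:decomposition}
Let $G$ be a finite solvable group and let $\cD$ be a set of $k$-tame subgroups of $G$. There is a $G$-extension of $k$, completely split at the archimedean places and at those dividing $2|G|$, with the following properties.
\begin{enumerate}
\item Every member of $\cD$ is a decomposition group.
\item Every decomposition group is Sylow-cyclic or conjugate to a member of $\cD$.
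\end{enumerate}
\end{theorem}

We also record the general description of the subgroups $N_\varphi$.

\begin{theorem}\label{thm:all}
Let $G$ be a finite solvable group and let $N$ be a subgroup of $\HH_2(G)$. The following are equivalent.
\begin{enumerate}
\item We have $N=N_\varphi$ for some $G$-extension $\varphi$ of $k$.
\item There are a finite set $S$ of non-archimedean places, including those above $2$, and sub-$G$-extensions $(\psi_v)_{v\in S}$ satisfying \eqref{eq:reciprocity}, such that
$$N=\sum_{v\in S}N(\psi_v(\Gamma_v)).$$
\end{enumerate}
\end{theorem}

In both proofs we may assume that $G$ is non-trivial.

\subsection{Proof of Theorem \ref{thm:decomposition}}
Let $v\nmid|G|$ be non-archimedean. A subgroup $D\subseteq G$ is a Galois group over $k_v$ exactly when it has generators $x,y$ with $yxy^{-1}=x^{q_v}$. This depends only on $q_v$ modulo $|G|$. By the Chebotarev density theorem for $k(\mu_{|G|})/k$, each $D\in\cD$ is therefore the image of some $\psi_v:\Gamma_v\to G$ for infinitely many $v$.

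The group $\cB(k,G)$ is finite. So infinitely many of these $\psi_v$ define the same character $b\mapsto\inv_v(\psi_v^*b)$ of $\cB(k,G)$. Select $|G|$ of them, at places not dividing $2|G|$, using disjoint sets of places for different $D$. Their characters sum to zero, as $|G|$ kills $\cB(k,G)$.

Let $S$ consist of the selected places and the places dividing $2|G|$, and take $\psi_v$ to be trivial at the latter. Then \eqref{eq:reciprocity} holds. The extension given by Theorem \ref{thm:main}, in the form \eqref{eq:goal}, has the required properties. \qed

\subsection{Proof of Theorem \ref{thm:all}}
If $D$ is Sylow-cyclic then $\HH_2(D)=0$. Indeed, $\HH_2(D)$ is generated by the images of the multipliers of the Sylow subgroups, and cyclic groups have trivial multiplier. So if (2) holds, any extension satisfying \eqref{eq:goal} has $N_\varphi=N$.

Conversely, given $\varphi$, let $S$ consist of the ramified non-archimedean places and those above $2$, and put $\psi_v=\varphi_v$. Then (2) follows from \eqref{eq:necessary}. \qed

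\section{The Hasse principle and weak approximation}\label{sec:HP}

\subsection{Norm one tori}\label{sec:tori}
For a torus $T$ over $k$, let $A(T)$ be the quotient of $\prod_vT(k_v)$ by the closure of $T(k)$.

\begin{theorem}[Tate, Voskresenski\u{\i}]\label{thm:Tate}
Let $\varphi$ be a $G$-extension of $k$ with decomposition groups $D_v$.
\begin{enumerate}
\item For $T=\Res^1_{K_\varphi/k}\Gm$, we have $\Sha(T)\cong\HH_2(G)/N_\varphi$ and $A(T)\cong N_\varphi$.
\item For any $G$-lattice $L$, the group $\Sha(T_{\varphi,L})$ is dual to the kernel of $\HH^2(G,L)\to\prod_v\HH^2(D_v,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), see \cite[Ex.~5.6]{San81}, and use the natural duality between $\HH^3(G,\ZZ)$ and $\HH_2(G)$. For (2), see \cite[\S6.3]{PR94}.
\end{proof}

The following lemma is well known; compare \cite{Bog87}.

\begin{lemma}\label{lem:metacyclic}
If $D$ is a finite metacyclic group, then $\HH_2(D)$ is generated by a single symbol.
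\end{lemma}

\begin{proof}
Let $C\subseteq D$ be a cyclic normal subgroup, and let $y\in D$ generate $D/C$. Form $\widetilde D=C\rtimes\ZZ$, where a generator $\tilde y$ of $\ZZ$ acts as $y$ does. The kernel of the surjection $\widetilde D\to D$ injects into $\ZZ$, and hence into $\HH_1(\widetilde D)$. By the five-term exact sequence, $\HH_2(\widetilde D)\to\HH_2(D)$ is onto.

As $\HH_2(C)=0$, the Wang sequence identifies $\HH_2(\widetilde D)$ with the group of elements $x\in C$ which commute with $y$. Under this identification, $x$ corresponds to $\pm x\wedge\tilde y$. This group is cyclic, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}
The decomposition groups of a tame extension are metacyclic. So $N_\varphi$ is generated by symbols, by Lemma \ref{lem:metacyclic}.

Conversely, let $N$ be generated by symbols $x_i\wedge y_i$, and put $D_i=\langle x_i,y_i\rangle$. Each $D_i$ is $k$-tame, since it is a Galois group over $k_v$ whenever $q_v\equiv1\bmod|G|$. Moreover $\HH_2(D_i)=\wedge^2D_i$, so $N(D_i)$ is generated by $x_i\wedge y_i$. Apply Theorem \ref{thm:decomposition} to the set of the $D_i$. The resulting extension $\varphi$ is tame, because the places dividing $|G|$ split in it. Sylow-cyclic groups have trivial multiplier, so $N_\varphi=N$. The last assertion follows from Theorem \ref{thm:Tate}. \qed

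\subsection{Proof of Theorem \ref{thm:odd}}
Decomposition groups at places not dividing $|G|$ are metacyclic. So every $N_\varphi$ has the stated form, by Lemma \ref{lem:metacyclic}.

Conversely, let $N_0$ and the $D_v$ be given. Note that $|G|$ is odd. For $v\mid|G|$, choose $\psi_v$ with image $D_v$. For $v\mid2$, take $\psi_v$ to be trivial. For each member $x\wedge y$ of a set of symbols generating $N_0$, choose a further place $v$ and a $\psi_v$ with image $\langle x,y\rangle$. Condition \eqref{eq:reciprocity} is empty by Lemma \ref{lem:finite}, so Theorem \ref{thm:all} applies. \qed

\subsection{Proof of Theorem \ref{thm:tori}}
Take $\varphi$ as in Theorem \ref{thm:decomposition}. A class in $\HH^2(G,L)$ which vanishes on all decomposition groups vanishes on all members of $\cD$.

Conversely, suppose that a class vanishes on all members of $\cD$. Then it vanishes on their conjugates. It also vanishes on every Sylow-cyclic subgroup, since $\cD$ contains the cyclic subgroups and cohomology classes are detected on Sylow subgroups. So it vanishes on all decomposition groups. Now apply Theorem \ref{thm:Tate}. \qed

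\subsection{Proof of Theorem \ref{thm:groups}}
Implied constants in this proof may depend on $k$, $p$ and $c$. Let $\Phi$ be the largest group of $p$-class at most $c$ on $d$ generators, so that the groups being counted are its quotients. The subgroup $Z=P_c(\Phi)$ is central and elementary abelian. Write $|\Phi|=p^n$ and $|\Phi/Z|=p^{n'}$. The $j$th factor of the lower $p$-series of a free group has dimension $d^j/j+O_j(d^{j-1})$, by Witt's formula (see \cite{HM07}). Hence $n\asymp d^c$ and $n'\ll d^{c-1}$. In particular both $d$ and $n'$ are $o(n)$.

An $\FF_p$-vector space of dimension $a$ has at least $p^{\lfloor a^2/4\rfloor}$ subspaces. Every subgroup of $Z$ is normal in $\Phi$. A given quotient of $\Phi$ receives at most $p^{dn}$ homomorphisms from $\Phi$. So the total number of isomorphism classes is at least
\begin{equation}\label{eq:total}
p^{\lfloor(n-n')^2/4\rfloor-dn}=p^{(1/4+o(1))n^2}.
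\end{equation}

Put $s=[k:\QQ]+2$. By local class field theory, any $p$-group which is a Galois group over a completion of $k$ can be generated by $s$ elements. Let $Y\subseteq\Phi$ be the union of the groups $[\widetilde D,\widetilde D]$, where $\widetilde D$ runs over the subgroups of $\Phi$ generated by $s$ elements. Each such commutator subgroup has order $O(1)$, and depends only on the generators modulo $Z$. Thus $|Y|\ll p^{sn'}$.

Now suppose that $G=\Phi/R$ has a realisation which satisfies the Hasse norm principle. The five-term exact sequence gives a surjection
$$\delta:\HH_2(G)\to(R\cap[\Phi,\Phi])/[R,\Phi].$$
Let $D$ be a decomposition group, and let $\widetilde D\subseteq\Phi$ be generated by lifts of $s$ generators of $D$. By naturality, $\delta(N(D))$ is the image of $R\cap[\widetilde D,\widetilde D]$. The groups $N(D)$ generate $\HH_2(G)$, by Theorem \ref{thm:Tate}. So the target of $\delta$ is generated by elements of $R\cap Y$, and at most $n$ of these are needed.

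The group $R/(R\cap[\Phi,\Phi])$ embeds in the abelianisation of $\Phi$, so it can be generated by $d$ elements. As $\Phi$ is nilpotent, elements which generate $R/[R,\Phi]$ generate $R$ as a normal subgroup. Therefore $R$ is the normal closure of $d$ elements of $\Phi$ together with $n$ elements of $Y$. The number of such $R$ is at most $p^{dn}|Y|^n=p^{o(n^2)}$. Comparing with \eqref{eq:total} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:vertical}}
Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $S$. Let $d$ and $r$ be its generator and relation ranks. Shafarevich's estimates \cite[Ch.~11]{Koc02} give
$$d\geq|S|-O_k(1),\qquad r\leq d+O_k(1).$$
So for $|S|$ large we have $d>2$ and $r<d^2/4$. From now on, implied constants may depend on $k$, $p$ and $S$.

\begin{lemma}\label{lem:upper}
The number of open normal subgroups $R\subseteq\Pi$ of index at most $p^n$ whose fixed field satisfies the Hasse norm principle is at most $4p^{en}$, where $e=|S|+2d$.
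\end{lemma}

\begin{proof}
Let $R$ be such a subgroup and put $G=\Pi/R$. No place of $S$ lies above $p$, so the ramification is tame. By Theorem \ref{thm:Tate} and Lemma \ref{lem:metacyclic}, the group $\HH_2(G)$ can be generated by $|S|$ elements. The universal coefficient theorem gives $\dim\HH_2(G,\FF_p)\leq|S|+d$. The exact sequence
$$\HH_2(G,\FF_p)\to R/R^p[R,\Pi]\to\HH_1(\Pi,\FF_p)$$
then shows that $R/R^p[R,\Pi]$ has dimension at most $e$.

An $e$-tuple of elements of $R$ generates $R$ as a closed normal subgroup of $\Pi$ if it spans this vector space. For a random tuple, this happens with probability at least $\prod_{i\geq1}(1-p^{-i})>1/4$. So these tuples form a subset of $\Pi^e$ of Haar measure at least $p^{-en}/4$. Different subgroups $R$ give disjoint subsets.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $\kappa>0$ such that, for all large $n$, the group $\Pi$ has at least $p^{\kappa n^2/(\log n)^2}$ open normal subgroups of index at most $p^n$.
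\end{lemma}

\begin{proof}
Write $P_j$ for the closed lower $p$-series of $\Pi$, and put $a_j=\dim P_j/P_{j+1}$. The space $P_{j+1}/P_{j+2}$ is spanned by the $p$th powers of generators of $P_j/P_{j+1}$ and by their commutators with generators of $\Pi$. Hence $a_{j+1}\leq(d+1)a_j$.

For $j\geq2$, the finite group $\Pi/P_j$ has a presentation with $d$ generators, $r$ relations of Zassenhaus depth at least $2$, and $a_j$ relations of depth at least $j$. The Golod--Shafarevich inequality \cite[Ch.~7]{Koc02} gives
$$1-dt+rt^2+a_jt^j>0\qquad\text{for }0<t<1.$$
Taking $t=2/d$, we obtain $a_j\gg(d/2)^j$.

Given a large $n$, let $j$ be maximal with $a_1+\dots+a_j\leq n$. Then $j\ll\log n$ and $a_1+\dots+a_j\geq n/(d+2)$. So $a_i\gg n/\log n$ for some $i\leq j$. There are at least $p^{\lfloor a_i^2/4\rfloor}$ subgroups between $P_{i+1}$ and $P_i$. Each of them is normal in $\Pi$ and has index at most $p^n$.
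\end{proof}

Let $K\neq k$ be one of the fields being counted. The logarithm of its absolute discriminant is $\asymp[K:k]$. Here the upper bound holds because the ramification is tame and confined to $S$, and the lower bound is Minkowski's.

Let $B$ be large and put $n=\lfloor\log_p\log B\rfloor$. The fields of discriminant at most $B$ then include all those of degree at most $p^{n-O(1)}$, and they all have degree at most $p^{n+O(1)}$. By Lemmas \ref{lem:upper} and \ref{lem:lower}, the proportion of them which satisfy the Hasse norm principle tends to $0$. \qed

\end{document}
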